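\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\vocab}[1]{\textbf{\boldmath #1}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\newcommand{\calU}{\mathcal U}
\newcommand{\calW}{\mathcal W}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}

\title{On $t$-intersecting Families of Spanning Trees in General Graphs}
\author{Claude}
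\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a connected graph with $m$ edges, each of effective resistance at most $1/r$, where $r\log r\geq C\log m$. We prove that for $t=O(r)$, every largest $t$-intersecting family of spanning trees of $G$ consists of a Frankl family and a negligible number of trees that contain a cut. If $r\geq t+1+\eps$, then the Frankl family is the set of all trees containing a fixed forest with $t$ edges. For $t=1$, the extremal families consist precisely of the trees that contain a fixed edge or a cut. The threshold $t+1$ is sharp, and the condition on $r\log r$ is sharp up to the value of $C$. For these graphs, this answers a question of Frankl, Hurlbert, Ihringer, Kupavskii, Lindzey, Meagher, and Pantangi. Such results were previously known for $K_n$ and, for small $t$, for $K_{n,n}$.
\end{abstract}
\maketitle

\section{Introduction}
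\subsection{Our Results}
Let $G$ be a connected graph with $n\geq2$ vertices and $m$ edges. Parallel edges are allowed, but loops are not. A family of spanning trees of $G$ is \vocab{$t$-intersecting} if every two of its members share at least $t$ edges. Frankl, Hurlbert, Ihringer, Kupavskii, Lindzey, Meagher, and Pantangi \cite{trees} studied the largest such families for $G=K_n$, and left more general graphs as an open problem, already for $t=1$.

There are two natural sources of intersections. First, for a set $H$ of $t+2k$ edges, the \vocab{Frankl family}
$$\calF_H:=\{T : T\text{ is a spanning tree of }G,\ |T\cap H|\geq t+k\}$$
is $t$-intersecting. Second, call a spanning tree \vocab{separating} if deleting its edges disconnects $G$, that is, if it contains a cut. A separating tree meets every spanning tree.

We show that these two constructions account for the extremal families in every graph whose resistances are small. Say that $G$ is \vocab{$r$-conducting} if each edge has effective resistance at most $1/r$. Equivalently, each edge lies in at most a $1/r$ fraction of the spanning trees.

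\begin{theorem}
\label{thm:main}
For every $K\geq1$, there exist $C,c>0$ such that the following holds. Let $G$ be $r$-conducting, where $r\geq2$ and
\begin{equation}
\label{eq:hyp}
r\log r\geq C\log m.
\end{equation}
Let $1\leq t\leq\min(Kr,n-1)$, and let $\calA$ be a $t$-intersecting family of spanning trees of $G$ of maximum size. Then there is a set $H$ of $t+2k$ edges, with $0\leq k\leq C$, such that
\begin{enumerate}[label=(\alph*)]
\item $\calF_H\subseteq\calA$;
\item every tree in $\calA\setminus\calF_H$ is separating;
\item $|\calA\setminus\calF_H|\leq r^{-cr}|\calA|$.
\end{enumerate}
\end{theorem}

We also determine when $k=0$ is forced.

\begin{theorem}
\label{thm:trivial}
For every $\eps>0$, there exists $C$ such that the following holds. If $G$ is $r$-conducting, \eqref{eq:hyp} holds, $1\leq t\leq n-1$, and $r\geq t+1+\eps$, then the conclusion of Theorem \ref{thm:main} holds with $k=0$. Thus $\calF_H$ is the family of all spanning trees containing a forest $H$ with $t$ edges.
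\end{theorem}

\begin{corollary}
\label{cor:one}
There is an absolute constant $C$ such that if $G$ is $r$-conducting, $r\geq2$, and \eqref{eq:hyp} holds, then every largest $1$-intersecting family of spanning trees of $G$ equals
$$\{T : e\in T\}\cup\{T : T\text{ is separating}\}$$
for some edge $e$.
\end{corollary}

Both lower bounds on $r$ are tight. Theorem \ref{thm:trivial} fails for $r=t+\frac12$, and Corollary \ref{cor:one} fails for some simple graphs with $r\log r=(\frac12+o(1))\log m$ (Section \ref{subsec:sharp}).

For simple graphs, \eqref{eq:hyp} asks only that $r$ be a large multiple of $\log n/\log\log n$. No symmetry or regularity is needed. Here are some special cases, all for large graphs.
\begin{itemize}
\item A simple graph of minimum degree at least $(\frac12+\gamma)n$ is $\gamma n$-conducting, and $K_{n,n}$ is $\frac n2$-conducting. For these graphs, Theorem \ref{thm:main} covers \emph{every} value of $t$.
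\item A $d$-regular graph with second eigenvalue at most $(1-\gamma)d$ is $\frac{\gamma d}2$-conducting. So expanders of degree at least $C'\log n/\log\log n$ are covered.
\item An edge-transitive graph is $\frac m{n-1}$-conducting. In particular, the hypercube $Q_d$ is covered, with $r=d/2$.
\end{itemize}
For $t\geq2$, we do not determine which separating trees occur in (b). This depends on $G$, as does the best choice of $H$. The range $t>Kr$ also remains open for sparse graphs.

\subsection{Erd\H os-Ko-Rado Combinatorics}
The subject begins with the Erd\H os-Ko-Rado theorem \cite{ekr}. Its definitive form for uniform set systems is due to Ahlswede and Khachatrian \cite{ak}: some Frankl family is always a largest $t$-intersecting family. For large symmetric groups, the analogous statement was proved for most $t$ by Kupavskii \cite{perm} and for all $t$ by Keller, Kupavskii, Lifshitz, and Sheinfeld \cite{kkls}.

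For spanning trees of $K_n$ with $n$ large, the case $t=1$ and the range $t=O(n/\log n)$ were settled in \cite{trees}. Saengrungkongka \cite{source} proved the sharp bound $2^tn^{n-t-2}$ for $2\leq t\leq cn$, and Iarovikova and Kupavskii \cite{ik} solved the problem for all $t$. Bruns, Desai, Gavrilyuk, Gomez, and Lindzey \cite{bip} treated $K_{n,n}$. They solved the case $t=1$, and for $t=O(n/\log n)$ they showed that an extremal family consists of the trees containing a fixed matching together with a few exceptional trees. Person and Schweser \cite{ps} solved the problem for loose hypertrees in complete hypergraphs. We know of no earlier result for host graphs without such symmetry.

\subsection{Our Techniques}
Our framework is the spread approximation method of Kupavskii and Zakharov \cite{kz}. As in \cite{perm,source}, we precede it with a density boost. We analyze the approximation by the peeling procedure of \cite{kz,perm}, in the form used in \cite[\S6]{ik}. Two steps need new arguments.

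First, the method relies on finding disjoint members in two spread families. This is normally deduced from the spread lemma \cite{alwz}, which requires spreadness a large multiple of $\log n$. We do not have that much, even for the hypercube. Our substitute, Lemma \ref{lem:key}, needs only spreadness $r^\alpha$ for a fixed $\alpha>0$. To prove it, we split $G$ into two halves by the Marcus--Spielman--Srivastava theorem \cite{mss}, and show that a random tree can be placed inside a small random perturbation of either half. (That theorem has been applied to thin trees, for instance in \cite{ao}.) For a tree drawn from a given spread family, some edges are left outside. We remove them by combining hypercontractivity with the second moment argument of Mossel, Niles-Weed, Sun, and Zadik \cite{mnsz}.

Second, \cite{trees,source} pass from approximate to exact structure by counting the trees that avoid one given tree, using the Lov\'asz Local Lemma. In a sparse graph, this count can be exponentially small in proportion. We instead use all of the stray trees at once, together with basis exchanges.

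\subsection{Outline}
Section \ref{sec:prelim} collects standard facts, and Section \ref{sec:disjoint} proves Lemma \ref{lem:key}. Sections \ref{sec:boost} and \ref{sec:approx} show that every $t$-intersecting family is nearly contained in a Frankl family. Section \ref{sec:remainder} studies the remaining trees. Section \ref{sec:together} proves the main results and gives the examples.

\section{Preliminaries}
\label{sec:prelim}
\subsection{Background and Notations}
We identify subgraphs with subsets of the edge set $E$. Let $\calT$ be the family of spanning trees of $G$, and let $\mu$ be the uniform probability measure on $\calT$. Following \cite{kz}, we write
$$\calA[S]:=\{A\in\calA:S\subseteq A\},\qquad
\calA(S):=\{A\setminus S:A\in\calA[S]\},\qquad
\calA[\calS]:=\bigcup_{S\in\calS}\calA[S].$$
We also put
$$\mu[S]:=\mu(\calT[S]),\qquad M:=\max_{|S|=t}\mu[S].$$
In a $t$-intersecting family of sets, we require each member to have at least $t$ elements.

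Until Section \ref{subsec:sharp}, we assume that $G$, $r$, and $t$ satisfy the hypotheses of Theorem \ref{thm:main}. Constants in $O(\cdot)$ depend only on $K$, and $C$ is chosen last. The resistances of the edges sum to $n-1$, so $m\geq r$, and \eqref{eq:hyp} gives $r\geq C$. Hence we may always assume that $r$ is large, and $o(\cdot)$ refers to $r\to\infty$. Every tree contains a $t$-set, so
\begin{equation}
\label{eq:M}
M\geq m^{-t}\geq \ee^{-r^3}.
\end{equation}

\subsection{Random Spanning Trees}
Let $b_e\in\mathbb R^{n-1}$ be the signed incidence vector of $e$, with the coordinate of one fixed vertex removed. Define
$$v_e:=\Big(\sum_{f\in E}b_fb_f^\top\Big)^{-1/2}b_e,\qquad \Sigma(S):=\sum_{e\in S}v_ev_e^\top.$$
Then $\Sigma(E)=I$, and $\|v_e\|^2\leq1/r$ is the effective resistance of $e$. The transfer current theorem (see \cite[Ch.~4]{lp}) says that $\mu[S]$ is the Gram determinant of $(v_e)_{e\in S}$. Thus, for $e\notin S$,
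\begin{equation}
\label{eq:gram}
\mu[S\cup\{e\}]=\mu[S]\cdot\operatorname{dist}\big(v_e,\operatorname{span}\{v_f:f\in S\}\big)^2\leq\mu[S]/r.
\end{equation}
In particular,
\begin{equation}
\label{eq:decay}
\mu[S]\leq r^{-(|S|-t)}M\qquad\text{whenever }|S|\geq t.
\end{equation}

\begin{lemma}
\label{lem:rayleigh}
Let $P\subseteq E$ satisfy $\Sigma(P)\succeq I/4$. Sample $T\in\calT$ with probability proportional to $\prod_{e\in T}w_e$, where $w_e\in[1,2]$. Condition on an event of positive probability of the form $\{S_1\subseteq T,\ S_0\cap T=\emptyset\}$, where $S_0\cap P=\emptyset$. Then each $e\notin S_1$ lies in $T$ with probability at most $8/r$.
\end{lemma}
\begin{proof}
By Kirchhoff's formula, this probability is $w_e$ times the effective resistance across $e$ in the network with conductances $w$, after deleting $S_0$ and contracting $S_1$ (or it is $0$, if $e\in S_0$). By Rayleigh monotonicity, that resistance is at most the resistance between the ends of $e$ in $P$ with unit conductances, which is $v_e^\top\Sigma(P)^{-1}v_e\leq4/r$.
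\end{proof}

\subsection{Spread Families}
\begin{definition}
A random set $J\subseteq E$ is \vocab{$R$-spread} if $\bbP(S\subseteq J)\leq R^{-|S|}$ for every $S\subseteq E$. A nonempty family is $R$-spread if its uniformly random member is.
\end{definition}
If we keep at least half of the members of an $R$-spread family, then the result is $(R/2)$-spread. The next lemma is the usual way to find spread families.

\begin{lemma}
\label{lem:find}
Let $1\leq R<r$ and $L\geq0$, and let $\calA\subseteq\calT[X]$ satisfy $\mu(\calA)\geq\ee^{-L}M$. Then there exists $S\supseteq X$ such that $\calA(S)$ is $R$-spread, $\mu(\calA[S])\geq R^{-|S\setminus X|}\mu(\calA)$, and
$$|S|\leq t+\frac{L+\max(t-|X|,0)\log R}{\log(r/R)}.$$
\end{lemma}
\begin{proof}
Choose $S\supseteq X$ to maximize $R^{|S|}\mu(\calA[S])$. Comparing $S$ with its supersets and with $X$ gives the first two claims. If $|S|=t+j$ with $j>0$, then \eqref{eq:decay} gives $\ee^{-L}M\leq R^{t+j-|X|}r^{-j}M$, which rearranges to the third.
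\end{proof}

\section{Disjoint Members of Spread Families}
\label{sec:disjoint}
This section is devoted to the following lemma.

\begin{lemma}[Disjointness]
\label{lem:key}
Fix $\alpha\in(0,1]$, and let $C$ be sufficiently large in terms of $\alpha$. Let $L\geq1$, and let $\calA\subseteq\calT[S]$ and $\calB\subseteq\calT[S']$ both have measure at least $\ee^{-L}$. If $\calA(S)$ and $\calB(S')$ are $r^\alpha$-spread, then there exist $A\in\calA(S)$ and $B\in\calB(S')$ such that
$$|A\cap B|\leq L/r^5.$$
In particular, $A$ and $B$ are disjoint if $L<r^5$.
\end{lemma}

We use three known results.
\begin{itemize}
\item \emph{Marcus--Spielman--Srivastava} \cite[Cor.~1.5]{mss}. If $\sum_iu_iu_i^\top=I$ and $\|u_i\|^2\leq\delta$ for all $i$, then the indices can be split into two parts, each satisfying $\|\sum u_iu_i^\top\|\leq(1/\sqrt2+\sqrt\delta)^2$.
\item \emph{Matrix Chernoff bound} \cite[Thm.~1.1]{tropp}. Let $Y$ be a sum of independent positive semidefinite $d\times d$ matrices, each of norm at most $\delta$. If $s\geq\|\bbE Y\|$, then $\bbP(\|Y\|\geq s)\leq d(\ee\|\bbE Y\|/s)^{s/\delta}$.
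\item \emph{Hypercontractivity} \cite[Ch.~10]{od}. On a two-point probability space whose smaller atom is $\lambda$, the operator $g\mapsto\varrho g+(1-\varrho)\bbE g$ is a contraction from $L^{4/3}$ to $L^2$ if $\varrho\geq0$ and $\varrho^2\leq\sqrt\lambda/3$. By tensorization, so is any tensor product of such operators.
\end{itemize}

By the first result, we may fix a partition $E=E_1\sqcup E_2$ such that
$$\Sigma(E_1)\succeq I/3\quad\text{and}\quad\Sigma(E_2)\succeq I/3.$$
An \vocab{$(x,y)$-random set} contains each edge of $E_2$ with probability $x$ and each edge of $E_1$ with probability $1-y$, all independently. For small $x$ and $y$, it is a slight perturbation of $E_1$. In the next two lemmas, $\beta>0$ is fixed, and $C$ is large in terms of $\alpha$ and $\beta$.

\subsection{Coupling with a Product Measure}
\begin{lemma}
\label{lem:couple}
Let $x,y\in[r^{-1/2},r^{-\beta}]$ and $L\geq1$. Let $A$ be a uniformly random member of a family $\calA\subseteq\calT$ with $\mu(\calA)\geq\ee^{-L}$. Then $A$ can be coupled with an $(x,y)$-random set $X$ so that $\bbE|A\setminus X|\leq rL$.
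\end{lemma}
\begin{proof}
Let $T\sim\mu$, and let $W$ contain each edge of $E_1$ with probability $2y$, independently of everything else. Put
$$Z=A\cup(E_1\setminus W),\qquad Z^0=T\cup(E_1\setminus W).$$
Order $E$ so that $E_1$ comes first. A \emph{history} at $e$ specifies which of the earlier edges are present. Given a history that is possible for $Z$, and hence for $Z^0$, let $a_e$ and $a^0_e$ be the conditional probabilities of $e\in Z$ and $e\in Z^0$, respectively. We evaluate both on the history of $Z$. Writing $D$ for relative entropy, the chain rule and the data processing inequality give
\begin{equation}
\label{eq:chain}
\sum_{e\in E}\bbE\, D(a_e\,\|\,a_e^0)=D(Z\,\|\,Z^0)\leq D(A\,\|\,T)\leq L.
\end{equation}

Call a history \emph{good} if the set $Y$ of earlier absent edges of $E_1$ satisfies $\|\Sigma(Y)\|\leq1/12$. Given a history of $Z^0$, the tree $T$ has the following law. It has weight $1/(1-2y)$ on the earlier present edges of $E_1$ and weight $1$ elsewhere, and it is conditioned to avoid $Y$ and to agree with the history on $E_2$. If the history is good, then Lemma \ref{lem:rayleigh} applies with $P=E_1\setminus Y$. Hence $a_e^0\leq8/r$ for $e\in E_2$, and $a_e^0\leq1-2y+8/r$ for $e\in E_1$.

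Let $\pi_e=x$ on $E_2$ and $\pi_e=1-y$ on $E_1$. On good histories, we have $a_e^0\leq\pi_e-\frac12r^{-1/2}$. If also $a_e>\pi_e$, then Pinsker's inequality yields
\begin{equation}
\label{eq:pinsker}
D(a_e\,\|\,a^0_e)\geq2\left(a_e-\pi_e+\tfrac12r^{-1/2}\right)^2\geq4r^{-1/2}(a_e-\pi_e).
\end{equation}
In the history of $Z$, we always have $Y\subseteq W$. By the matrix Chernoff bound and \eqref{eq:hyp}, this history is therefore bad with probability at most
$$m(24\ee y)^{r/12}\leq m\,r^{-\beta r/24}\leq1/m.$$

Now take independent uniform variables $u_e\in[0,1]$. Generate $Z$ and $X$ edge by edge, putting $e\in Z$ if $u_e<a_e$ and $e\in X$ if $u_e<\pi_e$. Then sample $A$ given $Z$. By \eqref{eq:chain} and \eqref{eq:pinsker},
\[\bbE|A\setminus X|\leq\bbE|Z\setminus X|=\sum_{e\in E}\bbE\max(a_e-\pi_e,0)\leq\tfrac14\sqrt r\,L+1\leq rL.\qedhere\]
\end{proof}

\subsection{Shrinking the Leftover}
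For a random set $J$, let $\Phi(J):=\log\bbE\,2^{|J|}$.

\begin{lemma}
\label{lem:shrink}
Let $R=r^\alpha$, and let $x,y\in[R^{-1/4},r^{-\beta}]$. Let $\calU\subseteq2^E$ be closed under taking supersets. Suppose that $X$ is $(x,y)$-random and $J$ is $R$-spread, with any joint distribution. Then there is a pair $(X^+,J^+)$ such that $X^+$ is $(x^{1/4},y^4)$-random, $J^+$ is $R$-spread, and
$$\bbP(X^+\cup J^+\in\calU)\geq\bbP(X\cup J\in\calU),\qquad\Phi(J^+)\leq R^{-1/5}\Phi(J)+\tfrac1{200}.$$
\end{lemma}
\begin{proof}
We enlarge $X$ twice. The first enlargement weakens its dependence on $J$, and the second absorbs most of $J$.

First, add edges to $X$ using fresh independent coins, to obtain an $(x^{1/3},y^2)$-random set $X'$. If an edge lies in $X$ with probability $p$ and in $X'$ with probability $p'$, then the correlation $\varrho$ of its two indicators satisfies $\varrho^2=\frac{p(1-p')}{p'(1-p)}$. This is at most $x^{2/3}\leq\sqrt x/3$ on $E_2$, and at most $y\leq\sqrt y/3$ on $E_1$. Conditional expectation given $X'$ maps the standardized indicator of $e\in X$ to $\varrho$ times that of $e\in X'$. Thus, hypercontractivity gives $\|\bbE[g(X)\mid X']\|_2\leq\|g(X)\|_{4/3}$ for every $g$.

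Let $J''$ be a conditionally independent copy of $J$ given $X'$. Taking $g(X)=\bbP(S\subseteq J\mid X)\in[0,1]$, we obtain
\begin{equation}
\label{eq:hyper}
\bbP(S\subseteq J\cap J'')=\bbE\left[\bbP(S\subseteq J\mid X')^2\right]\leq\bbP(S\subseteq J)^{3/2}\leq R^{-|S|/2}\,\bbP(S\subseteq J).
\end{equation}

Second, let $W$ be independent of $(X',J)$ and contain each edge $e$ independently with probability $q_e$, chosen so that $X^+:=X'\cup W$ is $(x^{1/4},y^4)$-random. Then $q_e\geq x$ for all $e$. As in \cite{mnsz}, let $V=J\cup W$, and let $J'$ be a conditionally independent copy of $J$ given $(X',V)$. Put $J^+:=J\cap J'$. This set is $R$-spread because it is contained in $J$. Since $J'\subseteq V$, we have $X^+\cup J^+\supseteq X'\cup J'$. As $(X',J')$ has the same law as $(X',J)$, the first inequality of the lemma follows.

It remains to bound $\Phi(J^+)$. Write $q(B)=\prod_{e\in B}q_e$. Given $X'$, the density of the law of $V$ with respect to the law of $W$ is
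$$\Lambda=\sum_{B\subseteq V}\frac{\bbP(J=B\mid X')}{q(B)}.$$
Hence $\bbE[1/\Lambda]\leq1$. Moreover, $\bbP(J'=B\mid X',V)=\bbP(J=B\mid X')/(q(B)\Lambda)$ for $B\subseteq V$. Let $f(S)=2^{|S|}$ for $S\neq\emptyset$, and let $f(\emptyset)=0$. With $\gamma=4R^{-1/4}$, we have
\begin{align*}
\big(\bbE f(J^+)\big)^2&\leq\bbE\left[\Lambda f(J\cap J')^2\right]\tag{Cauchy--Schwarz}\\
&=\bbE\sum_{B\subseteq J\cup W}\frac{\bbP(J=B\mid X')}{q(B)}f(J\cap B)^2\\
&=\bbE\,\frac{f(J\cap J'')^2}{q(J\cap J'')}\tag{averaging over $W$}\\
&\leq\sum_{S\neq\emptyset}(4/x)^{|S|}\,\bbP(S\subseteq J\cap J'')\\
&\leq\bbE(1+\gamma)^{|J|}-1\tag{by \eqref{eq:hyper}}\\
&\leq\ee^{2\gamma\Phi(J)}-1.\tag{$1+\gamma\leq2^{2\gamma}$ and Jensen}
\end{align*}
Put $u=\gamma\Phi(J)$. Then $\ee^{\Phi(J^+)}\leq1+\sqrt{\ee^{2u}-1}\leq\ee^u(1+\sqrt{2u})$, and so
$$\Phi(J^+)\leq u+\sqrt{2u}\leq101u+\tfrac1{200}.$$
This suffices, since $101\gamma\leq R^{-1/5}$.
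\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}
\begin{proof}
Let $R=r^\alpha$ and $s=\lceil35/\alpha\rceil$. Let $x_0=R^{-1/4}$, and for $0\leq i\leq s$ put
$$x_i=x_0^{4^{-i}},\qquad y_i=x_0^{4^{i-2s}}.$$
These numbers lie in $[R^{-1/4},r^{-\beta}]$ for $\beta=\alpha16^{-s}/4$, and $x_s=y_s$. Let $\calU$ be the family of sets that contain a member of $\calA(S)$.

Couple a uniform $A\in\calA$ with an $(x_0,y_0)$-random set $X_0$ by Lemma \ref{lem:couple}. Let $J_0=A\setminus(S\cup X_0)$ if this set has at most $10rL$ edges, and let $J_0=\emptyset$ otherwise. Then $J_0$ is $R$-spread and $\Phi(J_0)\leq10rL$. By Markov's inequality, $\bbP(X_0\cup J_0\in\calU)\geq0.9$.

After $s$ applications of Lemma \ref{lem:shrink}, we have an $(x_s,x_s)$-random set $X$ and a random set $J$ such that $\bbP(X\cup J\in\calU)\geq0.9$ and
$$\bbE|J|\leq\frac{\Phi(J)}{\log2}\leq\frac{10Lr^{-6}+0.01}{\log 2}\leq15Lr^{-6}+0.015.$$
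If $|J|>L/(2r^5)$, then also $|J|\geq1$. So this event has probability at most $30/r+0.015<0.1$. Hence, with probability at least $0.8$, some $A\in\calA(S)$ satisfies $|A\setminus X|\leq L/(2r^5)$.

The complement of $X$ is $(x_s,x_s)$-random with the roles of $E_1$ and $E_2$ exchanged. By symmetry, with probability at least $0.8$, some $B\in\calB(S')$ satisfies $|B\cap X|\leq L/(2r^5)$. Both events hold for some $X$, and then $|A\cap B|\leq L/r^5$.
\end{proof}

\section{Density Boost}
\label{sec:boost}
Call $S$ an \vocab{$R$-kernel} of $\calA\subseteq\calT$ if there is a subfamily $\calA'\subseteq\calA[S]$ such that $\mu(\calA')\geq\ee^{-r^4}$ and $\calA'(S)$ is $R$-spread. By \eqref{eq:M}, the set $S$ given by Lemma \ref{lem:find} satisfies $\mu(\calA[S])\geq\ee^{-r^4}$ whenever $L$ and $|S|$ are $O(r\log r)$, and so it is an $R$-kernel.

From now on, fix $\alpha\in(0,\frac12]$ such that $3\alpha K\log(\ee/\alpha)\leq\frac1{50}$. We take $C$ large enough for Lemma \ref{lem:key} to hold with exponent $\alpha/2$.

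\begin{lemma}
\label{lem:kernels}
Let $R\geq r^\alpha$, and let $S$ and $S'$ be $R$-kernels of a $t$-intersecting family $\calA\subseteq\calT$, possibly equal. Then $|S\cap S'|\geq t-2|S\triangle S'|/R$.
\end{lemma}
\begin{proof}
Let $\calA'$ witness that $S$ is a kernel. A random member of $\calA'(S)$ has at most $|S'\setminus S|/R$ edges in $S'$ on average. Keep only the members with at most twice this many. At least half survive, so they form an $(R/2)$-spread family. Do the same for $S'$. Lemma \ref{lem:key}, with $L=r^4+1$, gives disjoint survivors $A$ and $B$. Therefore
\[t\leq|(S\cup A)\cap(S'\cup B)|\leq|S\cap S'|+|A\cap S'|+|B\cap S|\leq|S\cap S'|+2|S\triangle S'|/R.\qedhere\]
\end{proof}

\begin{lemma}[Density Boost]
\label{lem:boost}
Let $\calA\subseteq\calT$ be $t$-intersecting with $\mu(\calA)\geq M/r$. Then there is a set $X$ such that $|X|\geq t-O(r^{1-\alpha})$ and $\mu(\calA[X])\geq\ee^{-r/40}\mu(\calA)$.
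\end{lemma}
\begin{proof}
Let $R=r^\alpha$ and $j=\lceil12Kr/R\rceil$. If $t\leq j$, take $X=\emptyset$. Assume now that $t>j$.

By Lemma \ref{lem:find}, every subfamily of measure at least $M/(2r)$ has an $R$-kernel of size at most $(1+2\alpha)t+3\leq3Kr$. Fix such a kernel $S_0$ of $\calA$. The trees $T\in\calA$ with $|T\cap S_0|<t-j$ have measure less than $M/(2r)$. Indeed, otherwise one of them would contain an $R$-kernel $S$ of size at most $3Kr$, and $|S\cap S_0|<t-j$ would contradict Lemma \ref{lem:kernels}.

Thus at least half of the trees in $\calA$ contain a $(t-j)$-subset of $S_0$. Such a subset omits at most $2\alpha t+3+j\leq3\alpha Kr$ edges of $S_0$. Since $\binom Ni\leq(\ee N/i)^i$, there are at most $(\ee/\alpha)^{3\alpha Kr}\leq\ee^{r/50}$ such subsets. The most popular one is the required $X$.
\end{proof}

\section{Spread Approximation}
\label{sec:approx}
\begin{lemma}
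\label{lem:approx}
For every $t$-intersecting $\calA\subseteq\calT$, there is a $t$-intersecting family $\calS$ of sets of size at most $t+r/20$ such that $\mu(\calA\setminus\calT[\calS])<M/r$.
\end{lemma}
\begin{proof}
Let $\calS$ consist of all $(r/2)$-kernels of $\calA$ of size at most $t+r/20$. Suppose that $\calA'=\calA\setminus\calT[\calS]$ has measure at least $M/r$. Take $X$ from Lemma \ref{lem:boost} for $\calA'$, and apply Lemma \ref{lem:find} to $\calA'[X]$ with $R=r/2$. We get an $(r/2)$-kernel of $\calA'$ of size at most
$$t+\frac{r/40+\log r+O(r^{1-\alpha}\log r)}{\log2}\leq t+\frac r{20}.$$
It belongs to $\calS$ and lies in a tree of $\calA'$, which is impossible.

Now suppose that $S,S'\in\calS$ satisfy $|S\cap S'|=t-j$ with $j\geq1$. Then $|S\triangle S'|\leq r/10+2j$. Lemma \ref{lem:kernels} gives $j\leq0.4+8j/r$, a contradiction.
\end{proof}

We next peel $\calS$. The procedure and the count \eqref{eq:layer} are from \cite{kz,perm} and \cite[\S6]{ik}. We give the details because we stop the procedure as soon as a Frankl family appears.

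\begin{theorem}[Stability]
\label{thm:stability}
For every $t$-intersecting $\calA\subseteq\calT$, there is a set $H$ of $t+2k$ edges, with $0\leq k\leq r/20$, such that $\mu(\calA\setminus\calF_H)=O(M/r)$.
\end{theorem}
\begin{proof}
Take $\calS$ from Lemma \ref{lem:approx}. We run the following step for $k=\lfloor r/20\rfloor,\dots,1$. At its start, $\calS$ is $t$-intersecting and its members have size at most $t+k$.

Replace members of $\calS$ by proper subsets for as long as this keeps $\calS$ $t$-intersecting. This only enlarges $\calT[\calS]$. Afterwards,
\begin{equation}
\label{eq:minimal}
\text{if $X$ is a proper subset of a member of $\calS$, then $|X\cap Y|<t$ for some $Y\in\calS$.}
\end{equation}
Let $\calW$ be the family of members of size $t+k$. If $\calW$ is empty, go to the next step. Otherwise, we claim that
\begin{equation}
\label{eq:branch}
|\calW[X]|\leq(k+1)^{t+k-|X|}\qquad\text{for all }X.
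\end{equation}
This is clear if $|X|\geq t+k$ or $\calW[X]=\emptyset$. In the remaining case, \eqref{eq:minimal} gives $Y\in\calS$ with $|X\cap Y|=t-i$ for some $i\geq1$. Each member of $\calW[X]$ contains $i$ edges of $Y\setminus X$, and there are at most $\binom{k+i}i\leq(k+1)^i$ choices for them. So \eqref{eq:branch} follows by downward induction on $|X|$.

Choose $Y_1\in\calW$. Applying \eqref{eq:minimal} to $Y_1$ with one edge removed, we find $Y_2\in\calS$ such that $Y_0=Y_1\cap Y_2$ has exactly $t$ edges. Let $H=Y_1\cup Y_2$, and let $\calW_j$ consist of the members of $\calW$ that miss exactly $j$ edges of $Y_0$. Each of these contains $j$ edges of $Y_1\setminus Y_0$ and $j$ edges of $Y_2\setminus Y_0$. Hence $\calW_j=\emptyset$ for $j>k$, and \eqref{eq:branch} gives
\begin{equation}
\label{eq:layer}
|\calW_j|\leq\binom tj\binom kj^2(k+1)^{k-j}.
\end{equation}

Suppose that $\calW_k\neq\emptyset$. Then $|H|=t+2k$, and all members of $\calW_k$ lie inside $H$. If every member of $\calS$ has at least $t+k$ edges in $H$, then $\calT[\calS]\subseteq\calF_H$, and we stop. Otherwise, some $Y\in\calS$ is disjoint from a $(k+1)$-set $Z\subseteq H$. No member of $\calW_k$ contains $Z$, since it shares $t$ edges with $Y$. Thus, unless we stop,
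$$|\calW_k|\leq(k+1)\binom{t+2k}{k-1}.$$

We then delete $\calW$ from $\calS$. Using \eqref{eq:decay}, $t\leq Kr$, and $k+1\leq r/8$, we see that the measure lost is at most
\begin{align*}
r^{-k}M|\calW|&\leq\frac{(k+1)M}r\Bigg(4^k\sum_{j<k}\frac{K^j}{j!}\,8^{-(k-1-j)}+\frac{(K+1)^{k-1}}{(k-1)!}\Bigg)\\
&\leq\frac{(k+1)M}r\left(8\ee^{8K}2^{-k}+\frac{(K+1)^{k-1}}{(k-1)!}\right).
\end{align*}
The sum of these losses over all $k\geq1$ is $O(M/r)$. If we never stop, then at the end $\calS$ is empty or consists of one $t$-set. In that case $\calT[\calS]\subseteq\calF_H$ for some $t$-set $H$.
\end{proof}

\section{Trees Outside the Frankl Family}
\label{sec:remainder}
In this section, $\calA$ is a $t$-intersecting family of maximum size. Take $H$ and $k$ from Theorem \ref{thm:stability}, and write $\calF=\calF_H$. The letter $F$ always denotes a $(t+k)$-subset of $H$. Since $\mu(\calA)\geq M$, we have
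\begin{equation}
\label{eq:sum}
0.9M\leq\mu(\calA\cap\calF)\leq\mu(\calF)\leq\sum_F\mu[F]\leq\binom{t+2k}kr^{-k}M\leq\frac{(K+1)^k}{k!}M.
\end{equation}
It follows that $k=O(1)$ and $\sum_F\mu[F]=O(M)$.

\begin{lemma}
\label{lem:frankl}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $Z\subseteq H$ and $|Z|=k+1$, then $\sum_{F\not\supseteq Z}\mu[F]=O(M/r)$.
\item If $\calG\subseteq\calF$ and $\mu(\calG)\geq M/8$, then there is a set $S'$ such that $\calG(S')$ is $\sqrt r$-spread, $\mu(\calG[S'])\geq\ee^{-r^4}$, and $|S'\setminus H|=O(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sum in (a) is empty if $k=0$. Otherwise it has at most $(k+1)\binom{t+2k}{k-1}=O(r^{k-1})$ terms, each at most $r^{-k}M$. For (b), some $F$ satisfies $\mu(\calG[F])\geq r^{-O(1)}M$. Applying Lemma \ref{lem:find} to $\calG[F]$ with $R=\sqrt r$ gives $S'\supseteq F$ with $|S'|\leq t+O(1)$.
\end{proof}

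\subsection{Bounding the Remainder}
\begin{lemma}
\label{lem:small}
There exists $c=c(K)\in(0,1)$ such that $\mu(\calA\setminus\calF)\leq r^{-cr}M$.
\end{lemma}
\begin{proof}
Suppose otherwise. We will find two trees of $\calA$ with fewer than $t$ common edges.

Sort the trees of $\calA\setminus\calF$ by their intersection with $H$. Since $\sum_{i\geq1}|H|^ir^{-2i}<1$, there is $X\subseteq H$ with $i:=|H\setminus X|\geq k+1$ such that
$$\calB:=\{T\in\calA:T\cap H=X\}$$
has measure at least $r^{-2i-cr}M$. Apply Lemma \ref{lem:find} with $R=\sqrt r$. As $t-|X|\leq i$, we get $S\supseteq X$ such that $\calB(S)$ is $\sqrt r$-spread, $\mu(\calB[S])\geq\ee^{-r^4}$, and $|S|\leq t+2cr+5i$. Note that $S\cap H=X$ and $|S\setminus X|\leq2cr+6i$.

Fix a $(k+1)$-set $Z\subseteq H\setminus X$. If $F\supseteq Z$, then
$$t-|F\cap S|\geq\max(1,i-2k)\geq\frac i{2k+1},\qquad|S\setminus F|\leq2cr+7i.$$
By \eqref{eq:gram}, a random tree containing $F$ has at most $(2cr+7i)/r$ edges of $S\setminus F$ on average. By Markov's inequality, it has $t$ or more edges of $S$ with probability at most $(2k+1)(2c+7/r)$. Summing over $F$ and using Lemma \ref{lem:frankl}(a), we obtain
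$$\mu(\{T'\in\calF:|T'\cap S|\geq t\})=O\big((c+1/r)M\big),$$
where the implied constant does not depend on $c$. So, if $c$ is small enough, the family
$$\calG:=\{T'\in\calA\cap\calF:|T'\cap S|<t\}$$
has measure at least $M/2$. Take $S'$ from Lemma \ref{lem:frankl}(b).

All members of $\calB(S)$ avoid $H$, and by spreadness at least half of them avoid the $O(1)$ edges of $S'\setminus H$. Apply Lemma \ref{lem:key} to these members and to $\calG(S')$, with $L=r^4+1$. We obtain $T\in\calB$ and $T'\in\calG$ with $(T\setminus S)\cap T'=\emptyset$. Then $|T\cap T'|\leq|S\cap T'|<t$, a contradiction.
\end{proof}

\subsection{Exchanging Edges}
\begin{lemma}
\label{lem:exact}
Every tree in $\calA$ shares at least $t$ edges with every tree in $\calF$.
\end{lemma}
\begin{proof}
Let $\calB\subseteq\calA\setminus\calF$ be the family of trees in $\calA$ for which this fails, and suppose that $\calB\neq\emptyset$. The family $(\calA\setminus\calB)\cup\calF$ is $t$-intersecting, so the maximality of $\calA$ gives
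\begin{equation}
\label{eq:maximal}
\mu(\calF\setminus\calA)\leq\mu(\calB).
\end{equation}
Write $\mu(\calB)=\ee^{-L}M$ and $L=\ell r\log r$. Lemma \ref{lem:small} shows that $\ell\geq c$. Let $h=K'\ell$, where $K'$ is a large constant depending only on $K$. Call $T\in\calB$ a \emph{partner} of $T'\in\calF$ if $|(T\cap T')\setminus H|\leq h$.

We first show that the trees of $\calF$ with a partner have measure at least $M/2$. By Lemma \ref{lem:find} and \eqref{eq:M}, there is a set $S$ such that $\calB(S)$ is $\sqrt r$-spread,
$$|S|\leq2t+2\ell r=O(\ell r),\qquad\text{and}\qquad\mu(\calB[S])\geq\ee^{-(1+\ell)r^4}.$$
By \eqref{eq:gram},
$$\sum_{T'\in\calF}\mu(\{T'\})\,|T'\cap(S\setminus H)|\leq\sum_F\mu[F]\,\frac{|S|}r=O(\ell M).$$
Hence, for large $K'$, the trees $T'\in\calF$ with $|T'\cap(S\setminus H)|>h/2$ have measure at most $M/8$. Among the other trees of $\calF$, let $\calG$ consist of those without a partner. Suppose that $\mu(\calG)\geq M/8$, and take $S'$ from Lemma \ref{lem:frankl}(b). Lemma \ref{lem:key} gives $T\in\calB$ and $T'\in\calG$ with $|(T\setminus S)\cap(T'\setminus S')|\leq(1+\ell)/r$. Then
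$$|(T\cap T')\setminus H|\leq\frac h2+|S'\setminus H|+\frac{1+\ell}r\leq h$$
for large $K'$, so $T'$ has a partner after all. Thus $\mu(\calG)<M/8$, and the claim follows from \eqref{eq:sum}.

Next, let $T'\in\calF$ have a partner $T$. We change $T'$ in a few edges to obtain a tree $T''\in\calF\setminus\calA$. Choose $T^*\in\calF$ with $|T\cap T^*|<t$, and choose $F\subseteq T^*\cap H$. Put $Q=T\setminus F$, so that $|T'\cap Q|\leq h+k$. Extend the forest $F$ to a maximal forest in $F\cup(T'\setminus Q)$, then to a maximal forest in $E\setminus Q$, and finally to a spanning tree $T''$.

No spanning tree has fewer edges in $Q$ than $T''$. Since both $T''$ and $T^*$ contain $F$, we get $|T\cap T''|\leq|T\cap T^*|<t$. Hence $T''\in\calF\setminus\calA$. Moreover, the first extension has at least $|T'\setminus Q|\geq n-1-h-k$ edges, of which at most $|F\setminus T'|\leq k$ lie outside $T'$. Therefore $|T'\triangle T''|\leq2h+4k$.

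By \eqref{eq:hyp}, the number of trees $T'$ that lead to any one tree $T''$ is at most
$$(m+1)^{2h+4k}=\ee^{O(\ell\log m)}=\ee^{O(L/C)}\leq\ee^{L/2}.$$
Thus $\mu(\calF\setminus\calA)\geq\frac12\ee^{-L/2}M>\ee^{-L}M$, contradicting \eqref{eq:maximal}.
\end{proof}

\section{Putting Everything Together}
\label{sec:together}
\subsection{Proofs of the Main Results}
We keep the notation of Section \ref{sec:remainder}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have seen that $k=O(1)$. By Lemma \ref{lem:exact}, the family $\calA\cup\calF$ is $t$-intersecting, so maximality gives (a). Part (c) follows from Lemma \ref{lem:small} and $\mu(\calA)\geq M$.

For (b), let $T\in\calA\setminus\calF$, and choose a $(k+1)$-set $Z\subseteq H\setminus T$. By \eqref{eq:sum} and Lemma \ref{lem:frankl}(a), some $F\supseteq Z$ has $\mu[F]>0$, and so is a forest. If $T$ were not separating, then we could extend $F$ to a spanning tree using only edges outside $T$. That tree would lie in $\calF$ and share $|F\cap T|\leq t-1$ edges with $T$, contradicting Lemma \ref{lem:exact}.
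\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trivial}]
Take $K=1$. Lemma \ref{lem:small} gives
\begin{equation}
\label{eq:near}
\mu(\calF)\geq(1-o(1/r))M.
\end{equation}
Since $k=O(1)$ and $t\leq r$, \eqref{eq:sum} gives $\mu(\calF)\leq(1+o(1))M/k!$. Hence $k\leq1$.

Suppose that $k=1$. For $e\in H$, write $\mu[H\setminus\{e\}]=(1-\delta_e)M/r$, where $\delta_e\geq0$ by \eqref{eq:decay}. Then
\begin{equation}
\label{eq:kone}
\mu(\calF)=\Big(t+2-\sum_{e\in H}\delta_e\Big)\frac Mr-(t+1)\mu[H].
\end{equation}
Together with \eqref{eq:near}, this shows that $t\geq r-3$ and $\sum_e\delta_e\leq1$. So there are distinct $e,f,g\in H$ with $\delta_e,\delta_f,\delta_g=o(1)$.

Let $U$ be the span of the vectors indexed by $H\setminus\{e,f\}$. Since $\mu[H\setminus\{e,f\}]\leq M$ and $\delta_e,\delta_f=o(1)$, \eqref{eq:gram} shows that $\mu[H\setminus\{e,f\}]=(1-o(1))M$, and that $v_e$ and $v_f$ have squared distance $(1-o(1))/r$ from $U$. Their projections onto $U$ therefore have length $o(r^{-1/2})$. In the same way, $\delta_g=o(1)$ shows that $v_e$ has a projection of length $o(r^{-1/2})$ onto the span indexed by $H\setminus\{e,g\}$. That span contains $v_f$, so $\langle v_e,v_f\rangle=o(1/r)$.

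Consequently, the projections of $v_e$ and $v_f$ onto $U^\perp$ have Gram determinant $(1-o(1))/r^2$, and $\mu[H]=(1-o(1))M/r^2$. Now \eqref{eq:kone} gives
$$\frac{\mu(\calF)}M\leq\frac{t+2}r-\frac{1-o(1)}r\leq1-\frac{\eps-o(1)}r,$$
contradicting \eqref{eq:near}. Hence $k=0$, and $H$ is a forest because $\calF\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one}]
By Theorem \ref{thm:trivial} with $t=\eps=1$, a largest family is contained in one of the stated families. These are $1$-intersecting, so equality holds.
\end{proof}

As an illustration, let $G=K_n$ with $n$ large, and let $2\leq t\leq(n-3)/2$. The separating trees are the stars. If a star does not contain the forest $H$, then $H$ extends to a tree that shares at most $\max(t-1,1)<t$ edges with it. Thus Theorem \ref{thm:trivial} gives $\calA=\calT[H]$, and we recover the bound $2^tn^{n-t-2}$ of \cite{trees,source,ik} in this range.

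\subsection{Sharpness}
\label{subsec:sharp}
Both examples are built from copies of $K_d$, in which every edge has resistance $2/d$. By Rayleigh monotonicity, they are $r$-conducting with $r=d/2$.

\begin{example}[The threshold $t+1$]
Let $d=2t+1$, so that $r=t+\frac12$. Let $G$ consist of $t+2$ copies of $K_d$ sharing one vertex. Then $m=O(r^3)$, so \eqref{eq:hyp} holds for large $t$. Edges of different copies appear independently in a random spanning tree, so $M=r^{-t}$. If $H$ has one edge from each copy, then
$$\frac{\mu(\calF_H)}M=\frac{t+2}r-\frac{t+1}{r^2}=1+\frac1{2r}\left(1-\frac1r\right).$$
For large $t$, this rules out conclusion (c) of Theorem \ref{thm:main} with $k=0$.
\end{example}

\begin{example}[The condition on $r\log r$]
Let $G$ be a necklace of $N=d^d$ copies of $K_d$, called \emph{beads}, in which cyclically consecutive beads share one vertex, called a \emph{joint}. Then $r\log r=(\frac12+o(1))\log m$ as $d\to\infty$. A spanning tree of $G$ restricts to a spanning tree on all beads but one. On that \emph{broken} bead, it restricts to one of the $2d^{d-3}$ two-component spanning forests that separate the two joints. Let $a=d^{d-2}-d$ be the number of spanning trees of $K_d$ that are not stars. Every forest in $K_d$ other than a spanning star has a connected complement.

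Fix any edge $e$, and let $\calA$ be the corresponding family in Corollary \ref{cor:one}. Choose a bead not containing $e$, and let $S$ be its spanning star centered at one of its joints. Remove from $\calA$ all nonseparating trees disjoint from $S$, and add all trees containing $S$. The new family is $1$-intersecting.

A removed tree is broken at the chosen bead, where it isolates the center of $S$. Being nonseparating, it is a star on at most one other bead, and that star is centered at a joint. So we remove at most
$$(d-1)^{d-3}(a+2N)\,a^{N-2}$$
trees. On the other hand, consider the trees that contain $S$, avoid $e$, are broken at a bead not containing $e$, and are not stars on any bead other than the chosen one. These are nonseparating, so they are new. There are
$$2d^{d-3}(N-2)\left(1-\tfrac2d\right)a^{N-2}$$
of them. The ratio of the second quantity to the first tends to $\ee>1$. Hence, for large $d$, none of the families in Corollary \ref{cor:one} has maximum size.
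\end{example}

\begin{thebibliography}{MNSZ22}

\bibitem[AK97]{ak} R.~Ahlswede and L.~H.~Khachatrian, \emph{The complete intersection theorem for systems of finite sets}, European J. Combin. 18 (1997), 125--136.

\bibitem[ALWZ21]{alwz} R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. 194 (2021), 795--815.

\bibitem[AO14]{ao} N.~Anari and S.~Oveis Gharan, \emph{The Kadison-Singer problem for strongly Rayleigh measures and applications to asymmetric TSP}, arXiv:1412.1143.

\bibitem[BDG+26]{bip} G.~C.~Bruns, D.~N.~Desai, A.~L.~Gavrilyuk, J.~Gomez, and N.~Lindzey, \emph{Intersecting families of spanning trees of $K_{n,n}$}, arXiv:2606.22697.

\bibitem[EKR61]{ekr} P.~Erd\H os, C.~Ko, and R.~Rado, \emph{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford 12 (1961), 313--320.

\bibitem[FHI+25]{trees} P.~Frankl, G.~Hurlbert, F.~Ihringer, A.~Kupavskii, N.~Lindzey, K.~Meagher, and V.~R.~T.~Pantangi, \emph{Intersecting families of spanning trees}, arXiv:2502.08128.

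\bibitem[IK25]{ik} E.~Iarovikova and A.~Kupavskii, \emph{A complete $t$-intersection theorem for families of spanning trees}, arXiv:2507.17913.

\bibitem[KKLS26]{kkls} N.~Keller, A.~Kupavskii, N.~Lifshitz, and O.~Sheinfeld, \emph{A complete intersection theorem for large permutation groups}, arXiv:2607.00318.

\bibitem[Kup24]{perm} A.~Kupavskii, \emph{An almost complete $t$-intersection theorem for permutations}, arXiv:2405.07843.

\bibitem[KZ24]{kz} A.~Kupavskii and D.~Zakharov, \emph{Spread approximations for forbidden intersections problems}, Adv. Math. 445 (2024), 109653.

\bibitem[LP16]{lp} R.~Lyons and Y.~Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem[MSS15]{mss} A.~W.~Marcus, D.~A.~Spielman, and N.~Srivastava, \emph{Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem}, Ann. of Math. 182 (2015), 327--350.

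\bibitem[MNSZ22]{mnsz} E.~Mossel, J.~Niles-Weed, N.~Sun, and I.~Zadik, \emph{A second moment proof of the spread lemma}, arXiv:2209.11347.

\bibitem[O'D14]{od} R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem[PS26]{ps} Y.~Person and T.~Schweser, \emph{Intersecting families of loose spanning hypertrees}, arXiv:2610.20443.

\bibitem[Sae25]{source} P.~Saengrungkongka, \emph{On $t$-intersecting families of spanning trees}, arXiv:2507.18629.

\bibitem[Tro12]{tropp} J.~A.~Tropp, \emph{User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. 12 (2012), 389--434.

\end{thebibliography}
\end{document}
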